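# Correcting Dopant Placement Errors in Atomic-scale Quantum Simulators

Claude

*Autonomous unpublished manuscript*

**Contents:**

1. Introduction to error correction in dopant arrays
2. Feed-forward trimming of exchange couplings

**Abstract:**

Donor arrays in silicon are built by a process that sometimes fails and cannot select an exact lattice site. Their exchange couplings depend exponentially on the resulting positions. We prove that, within the extended Fermi-Hubbard model with screened Coulomb interactions, these errors can be corrected by adding further atoms with an equally faulty process. For any positive yield and any bounded placement error, alternating imaging and dosing realises any square-lattice Heisenberg model, with couplings of either sign, to an error ε per spin. No atom is moved and no local gate is used. The protocol needs a constant number of donors and O(log 1/ε) acceptors per spin. The couplings lie on the scale ε^(1+θ) times the charging energy, for any fixed θ > 0, independently of array size. The result is asymptotic, and its constants are far from practical.

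# Section 1 – Introduction to error correction in dopant arrays

Scanning tunnelling microscope (STM) lithography can position single dopants in silicon. The roadmap of Schofield et al. [1] makes large coupled arrays of such atoms the central goal of the field. It also records the obstacles: incorporation is stochastic, positions are uncertain by about one lattice site, and no technology exists for correcting a positioning error. The remedies it surveys include better precursor chemistry, tip manipulation and electron beams, all of which aim to put the atoms in the right places.

Here we leave misplaced atoms where they are and correct the Hamiltonian. Each bond passes through an ionised donor whose level sets the strength of the bond. Negative charges are added near that donor at increasing distances, each correcting the error left by its predecessors. Section 2 describes the state of the art, defines the model, and proves that this procedure converges throughout an array of any size.

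# Section 2 – Feed-forward trimming of exchange couplings

**Status**

*Placement*

Single-atom incorporation yields are about 63% for phosphine [2] and 97% for arsine [3]. Tip-assisted incorporation removes the failures but leaves an uncertainty of one lattice site [4]. Valley interference makes exchange very sensitive to this uncertainty [5]. Voisin et al. showed that placement along ⟨110⟩ reduces the spread to less than a factor of ten, with the remainder set by the wavefunction envelope [6]. Meanwhile, simulators have grown from 3 × 3 arrays [7] to 15,000 dots [8], where a calibrated gate on every bond is difficult to provide.

*Compensation*

Qubit architectures handle the spread with robust pulses [9] or with gate-tuned mediators [10–12]. The closest proposal is that of Zhang, He and Huang [11], who couple two qubits through an empty donor and tolerate placement errors of a few nanometres by adjusting local voltages. Universality theorems for analogue simulators take precisely adjustable couplings as their starting point [13,14]. We know of no earlier proof that an imprecise fabrication process can supply such couplings.

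*Borrowed ingredients*

We use odd antiferromagnetic clusters as spins [15], the Lieb-Mattis theorem [16], and the standard superexchange formula [17]. Size-independent error bounds come from the local Schrieffer-Wolff method [18–20]. Reaching exponential accuracy with imprecise steps is the principle of the beta encoder [21].

**Current and Future Challenges**

*The model*

Energies are measured in units of the charging energy. Each donor $x$ carries one orbital, and each ionised acceptor $q$ is a fixed negative charge:

$$H=\sum_{x\ne y,\,s}t_{xy}c^\dagger_{xs}c_{ys}+\sum_x\big[n_{x\uparrow}n_{x\downarrow}+(\xi_x+\varphi_x-\mu)n_x\big]+\tfrac12\sum_{x\neq y}V_{xy}(n_x-1)(n_y-1).$$

Here $\varphi_x=\sum_qV_{xq}$, the chemical potential $\mu$ is global, and $\xi_x$ is a small level shift. We make three assumptions.

**(A1) Tunnelling.** Let $F(r)=(1+r/a)^\gamma e^{-r/a}$ with $\gamma>0$. The real amplitudes obey $|t_{xy}|\le t_+F(r_{xy})$. They also obey $|t_{xy}|\ge t_-F(r_{xy})$ when $r_{xy}\ge r_0$ and the pair lies within 10° of an in-plane ⟨110⟩ axis. Their signs and values are otherwise arbitrary.

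**(A2) Screening.** Let $G(r)=(\lambda/r)^{1/2}e^{-r/\lambda}$ with $\lambda\ge a$. For $r\ge r_0$, the interaction lies between $V_-G(r)$ and $V_+G(r)$.

**(A3) Fabrication.** A cycle doses any chosen set of targets in the device plane with one species. Conditional on the past, each target succeeds with probability at least $p>0$ and otherwise yields nothing. A success yields one donor, or between one and $n_*$ acceptors, within a distance $\rho$ of the target. The displacements may be adversarial. Positions are imaged after each cycle, and $t$, $V$ and $\xi$ are known functions of them.

Assumption (A1) holds with $\gamma=1$ for the effective-mass form

$$t(\mathbf r)\propto\sum_{\nu=x,y,z}\cos(k_0r_\nu)(1+\varrho_\nu)e^{-\varrho_\nu},\qquad \varrho_\nu^2=r_\nu^2/a_\parallel^2+(r^2-r_\nu^2)/a^2,\quad a_\parallel<a.$$

Near ⟨110⟩ the $z$ term dominates at large distance. Depth errors are allowed provided $\cos(k_0r_z)\neq0$ for the finitely many depth differences that occur.

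Assumption (A2) describes a layer midway between two unpatterned metallic planes a distance $\pi\lambda$ apart. There $V\propto\sum_{k\text{ odd}}K_0(kr/\lambda)$.

*The difficulties*

A deposited charge cannot be removed, so trimming must not overshoot. The finest corrections need charges about $\lambda\ln(1/\varepsilon)$ from their bond, which forces the bonds far apart and would normally make them very weak. Finally, every charge also disturbs the other bonds.

**Advances in Science and Technology to Meet Challenges**

*Main result*

The target is $H_w=\sum_{e=AB}w_e\,\mathbf s_A\cdot\mathbf s_B$, with $w_e\in[-1,1]$, on any $N$-vertex subgraph of the square lattice.

**Theorem.** Fix $\theta\in(0,1]$ and the constants in (A1)–(A3). There are positive constants $C,\varepsilon_0,\mu,\xi_*$, independent of $p$, $N$ and $w$, with the following property. If all $|\xi_x|\le\xi_*$, then for every $\varepsilon<\varepsilon_0$ there is a protocol such that:

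(a) It deposits at most $C$ donors and $C\ln(1/\varepsilon)$ acceptors per spin, on a lattice of pitch $10\lambda\ln(1/\varepsilon)$.

(b) For every $\delta\in(0,1)$, it ends within $Cp^{-1}\ln(N/\varepsilon\delta)$ cycles with probability at least $1-\delta$.

(c) Whenever it ends, with $\mathcal J=\varepsilon^{1+\theta}$ and some constant $E_*$,

$$e^SHe^{-S}=E_*+H_0+\mathcal JH_w+Y,\qquad \pm Y\le\tfrac12H_0+\varepsilon N\mathcal J. \tag{1}$$

Here $S$ is a sum of small local anti-Hermitian terms. The operator $H_0\ge0$ is a sum of commuting local terms and has a gap of at least $\varepsilon^\theta$. Its kernel consists of one spin-1/2 per vertex.

There is therefore no threshold in either yield or placement accuracy. The spread of the couplings falls from a constant factor to any prescribed tolerance.

*Layout*

Put

$$L=\ln(1/\varepsilon),\quad c=\frac{a^2}{100\lambda^2},\quad \sigma=\frac{\min(\theta,c)}{20},\quad R=5\lambda L,\quad \ell=\frac{\sigma aL}{2}.$$

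We take $\varepsilon\to0$ with all constants fixed, and every estimate is uniform in $N$, $w$ and the placement errors. The symbol $\asymp$ hides constant factors, while $\lesssim$ also hides powers of $L$. The constants $\kappa$ and $\Delta_0<\Delta_1\le1/4$ are chosen below. We set $\mu=\Delta_0/2$ and take $\xi_*\le\Delta_0/4$.

Let $\tilde w_e=w_e$ if $|w_e|\ge\varepsilon/10$, and $\tilde w_e=\varepsilon/10$ otherwise. Define $\tau_e$ and the large root $d_e$ by

$$\tau_e=F(d_e)^4=\mathcal J|\tilde w_e|/\kappa .$$

For small $\varepsilon$, $aL/4\le d_e\le aL$.

Draw the lattice along the ⟨110⟩ axes with pitch $2R$. The donor targets are a *centre* at each vertex, a *mediator* at each edge midpoint, and an *arm* running from each centre along each of its edges. An arm is a chain with links of length $\ell$. It ends at a *contact* on the edge, a distance $d_e$ from the mediator. There are two kinds of arm:

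- An *even* arm has four straight links followed by a zigzag.
- An *odd* arm has five straight links followed by a zigzag. It also has one extra donor, attached at right angles to its third donor by a link of length $\ell$.

The zigzag uses the smallest even number $2k$ of links that spans the remaining distance. Its links alternate at angles $\pm\alpha$ to the edge. Since $\cos\alpha>1-1/k$ and $k>3/\sigma$, we have $\alpha<2°$.

An edge has two even arms if $\tilde w_e>0$, and one arm of each kind if $\tilde w_e<0$.

A centre and its arms form a *cluster*. This is a tree of bounded size, because $R/\ell$ is constant. Its unlinked targets are at least $\sqrt2\,\ell$ apart. The sublattice containing the centre has one more donor than the other sublattice. Even contacts lie on the larger sublattice and odd contacts on the smaller.

*Splitting the Hamiltonian*

Call the clusters and mediators *blocks*. For a cluster $A$, let $H_A$ contain all its internal terms except $\varphi$, shifted to have ground energy zero. For the mediator $m$ of edge $e$, put

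$$H_m=n_{m\uparrow}n_{m\downarrow}+(\Delta_e-\mu)n_m,\qquad \Delta_e=\xi_m+\varphi_m.$$

Let $H_0$ be the sum of these block Hamiltonians. The perturbation $\Phi$ consists of:

- the tunnelling terms $T_{Am},T_{mB},T_{AB}$ on each edge $e=AB$;
- the three corresponding Coulomb terms;
- the potential $\sum_{x\in A}\varphi_x(n_x-1)$ on each cluster.

All other interactions join blocks at least $0.9R$ apart. Their total norm is $\lesssim N\varepsilon^{4.5}$, which is $o(\varepsilon N\mathcal J)$.

We treat the potentials as independent variables in the domain

$$\Delta_0\le\Delta_e\le\Delta_1,\qquad |\varphi_x|\le\varepsilon^c\ \text{ on clusters}. \tag{2}$$

In this domain each mediator has an empty ground state, and every term of $\Phi$ has norm $\lesssim\varepsilon^c$.

*Each cluster is one spin*

**Lemma 1.** Each $H_A$ has a ground doublet, with projector $P_A$ and gap at least $g=\varepsilon^\sigma$. Write $P_A\mathbf S_xP_A=\zeta_x\mathbf s_A$, where $\mathbf s_A$ is the spin of the doublet and vanishes on excited states. Then $|\zeta_x|$ is bounded below by a constant independent of $\kappa,\Delta_0,\Delta_1$. It is positive on the larger sublattice and negative on the smaller.

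*Proof.* Inside a cluster, $t$ and $V$ tend to zero. Without them the ground space is singly occupied, with gap at least $\Delta_0/4$. Second-order perturbation theory gives, up to a constant,

$$\sum_{\text{links}}\frac{4t_{xy}^2}{1-(\xi_x-\xi_y)^2}\,\mathbf S_x\cdot\mathbf S_y+o(F(\ell)^2).$$

By (A1), each coefficient is $\asymp F(\ell)^2$. After division by $F(\ell)^2$, the leading term lies in a compact family of antiferromagnets on finitely many trees.

The Lieb-Mattis theorem [16] applies to any connected bipartite antiferromagnet whose sublattice sizes differ by one. Its ground state is a unique doublet, and both members have strictly positive amplitudes after the Marshall sign rotation. The matrix element of $S_x^+$ between them is therefore non-zero, so $\zeta_x\ne0$.

Now interpolate to the model that couples all pairs on opposite sublattices equally. No $\zeta_x$ vanishes on the way. At the end, addition of the two sublattice spins gives the stated signs.

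Compactness bounds $|\zeta_x|$ below and gives a gap of at least a constant times $F(\ell)^2$. This exceeds $e^{-2\ell/a}=\varepsilon^\sigma$ for small $\varepsilon$. The remainder changes these quantities by a relative $o(1)$, and rotation symmetry keeps the doublet degenerate. ∎

*Eliminating the excited states*

Let $\mathbf m$ be a multiset of at most $k_*=\lceil8/c\rceil$ terms $\Phi_\alpha$ of $\Phi$. Let $X$ be the set of blocks it touches, $P_X$ the product of their ground projectors, and $Q_X=1-P_X$.

**Lemma 2.** There are an anti-Hermitian $S=\sum_{\mathbf m}S_{\mathbf m}$ and Hermitian operators $D_{\mathbf m}$ such that

$$\Big\|e^S(H_0+\Phi)e^{-S}-H_0-\sum_{\mathbf m}D_{\mathbf m}\Big\|\lesssim N\varepsilon^4 .$$

Both $S_{\mathbf m}$ and $D_{\mathbf m}$ are supported on $X$ and vanish unless $\mathbf m$ is connected. Moreover, $[D_{\mathbf m},P_X]=0$ and

$$\|D_{\mathbf m}\|+g\|S_{\mathbf m}\|\le Cg\prod_{\alpha\in\mathbf m}\frac{\|\Phi_\alpha\|}{g}. \tag{3}$$

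Differentiating $D_{\mathbf m}$ with respect to a mediator level multiplies this bound by at most $C/g$.

*Proof.* Give each $\Phi_\alpha$ a formal coefficient and expand $e^S(H_0+\Phi)e^{-S}$. The term indexed by $\mathbf m$ is $[S_{\mathbf m},H_0]+B_{\mathbf m}$, where $B_{\mathbf m}$ involves only lower orders of $S$.

All operators have even fermion parity, so those on disjoint blocks commute. By induction, $B_{\mathbf m}$ is Hermitian, is supported on $X$, and vanishes for disconnected $\mathbf m$. With $H_X=\sum_{b\in X}H_b$, choose

$$S_{\mathbf m}=H_X^{-1}Q_XB_{\mathbf m}P_X-\text{h.c.}$$

Then $[S_{\mathbf m},H_0]$ cancels the off-diagonal part of $B_{\mathbf m}$, leaving $D_{\mathbf m}=P_XB_{\mathbf m}P_X+Q_XB_{\mathbf m}Q_X$. The bound $\|H_X^{-1}Q_X\|\le1/g$ gives (3) by induction. Mediator levels enter only through these resolvents, which gives the derivative bound.

Finally, apply Taylor's formula in $\operatorname{ad}_S$ to order $k_*$. Its remainder is bounded by $\|\operatorname{ad}_S^{k_*+1}(H_0+\Phi)\|$. This operator and the other discarded terms consist of $O(N)$ connected terms of degree greater than $k_*$. Each is $\lesssim\varepsilon^{(c-\sigma)k_*}\le\varepsilon^4$. ∎

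*The effective couplings*

**Lemma 3.** For sufficiently small $\xi_*$, the following hold throughout (2).

(i) For some $E_*$ and couplings $J_e$,

$$e^SHe^{-S}=E_*+H_0+\sum_eJ_e\,\mathbf s_A\cdot\mathbf s_B+Y',\qquad \pm Y'\le\tfrac12H_0+o(\varepsilon N\mathcal J).$$

(ii) $J_e$ has the sign of $\tilde w_e$, and $C_1^{-1}\le|J_e|\Delta_e^2/\tau_e\le C_1$. The constant $C_1\ge1$ is independent of $\kappa,\Delta_0,\Delta_1$.

(iii) The logarithmic error $u_e=\ln(J_e/\mathcal J\tilde w_e)$ satisfies, for a constant $C_2$,

$$C_2^{-1}\le-\frac{\partial u_e}{\partial\Delta_e}\le C_2,\qquad \sum_{f\ne e}\Big|\frac{\partial u_e}{\partial\Delta_f}\Big|\lesssim\varepsilon^{c-5\sigma},\qquad \sum_x\Big|\frac{\partial u_e}{\partial\varphi_x}\Big|\lesssim\varepsilon^{-4\sigma}.$$

*Proof. Step 1: symmetry.* Suppose $\mathbf m$ contains $T_{Am},T_{mB},T_{AB}$ on edge $e$ with multiplicities $(i,j,k)$. Each block has a definite fermion parity in its ground space. Hence $P_XD_{\mathbf m}P_X=0$ unless every block meets an even number of tunnelling factors.

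At a mediator, this requires $i+j$ to be even. Call the edge *odd* if $i+k$ is odd. Every vertex then meets an even number of odd edges. There are therefore either no odd edges or at least four.

Call the edge *crossed* if $k\ge1$ or $i,j\ge1$. An odd edge is crossed and has $i+j+2k\ge2$. A crossed edge that is not odd contains one of the *basic patterns*

$$(2,2,0),\qquad(1,1,1),\qquad(0,0,2),$$

and so has $i+j+2k\ge4$.

The operator $D_{\mathbf m}$ is invariant under independent spin rotations of each group of blocks joined by its tunnelling factors. There are three cases.

- If no edge is crossed, each group contains at most one cluster. Then $P_XD_{\mathbf m}P_X$ is a scalar.
- If only $e=AB$ is crossed, $P_XD_{\mathbf m}P_X$ is a scalar plus a multiple of $\mathbf s_A\cdot\mathbf s_B$. Define $J_e$ as the sum of these multiples.
- If at least two edges are crossed, then $\sum_e(i+j+2k)\ge8$.

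We have $\|T_{Am}\|,\|T_{mB}\|\lesssim F(d_e)$ and $\|T_{AB}\|\lesssim F(d_e)^2$. In the third case, (3) therefore gives

$$\|D_{\mathbf m}\|\lesssim\mathcal J^2g^{-7}=\varepsilon\mathcal J\cdot\varepsilon^{\theta-7\sigma}.$$

There are $O(N)$ such terms, so their sum is $o(\varepsilon N\mathcal J)$.

*Step 2: excited states.* In the first two cases, remove the projector $P_X$ from the scalar and spin terms. The resulting corrections, together with all the terms $Q_XD_{\mathbf m}Q_X$, are bounded above and below by $\pm C\|D_{\mathbf m}\|Q_X$.

Now $Q_X\le H_X/g$, and each block meets a bounded number of terms. Their sum is thus bounded by $H_0$ times a factor $\lesssim\varepsilon^{c-\sigma}$. This proves (i).

*Step 3: corrections to $J_e$.* Write $J_e=J_e^0(\Delta_e)+J_e^1$, where $J_e^0$ comes from the three basic patterns alone. Every term of $J_e^1$ contains a basic pattern and at least one further factor. By (3),

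$$|J_e^1|\lesssim\tau_e\varepsilon^{c-4\sigma},\qquad |\partial J_e^1/\partial\Delta_f|\lesssim\tau_e\varepsilon^{c-5\sigma},\qquad |\partial J_e^1/\partial\varphi_x|\lesssim\tau_e\varepsilon^{-4\sigma}. \tag{4}$$

The last bound holds because differentiation replaces one potential factor by an operator of bounded norm. Only a bounded number of variables enter each $J_e$.

*Step 4: the leading term.* The transformation in Lemma 2 is unitary. Hence $J_e^0$ equals the corresponding Rayleigh-Schrödinger terms in the triplet-singlet splitting of the three blocks $A,m,B$.

The normalisation terms in that expansion are products of second-order terms involving one cluster each. They are scalars and do not split the levels.

Consider next an excited intermediate state in which every block has its ground-state charge. It can only be reached by two hops between the mediator and a single cluster. The other two hops do not touch that cluster, so they cannot return it to its doublet. Such states do not contribute.

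Only states with displaced charge remain, and their energies are bounded below by a constant. On them, the resolvents and their $\Delta_e$ derivatives converge in norm to those with $t=V=0$ inside the clusters.

The patterns containing $T_{AB}$ are consequently $o(\tau_e)$, because $F(2d)/F(d)^2\to0$ for $\gamma>0$. In $T_{Am}$ and $T_{mB}$, only the contacts $x$ and $y$ matter to leading order. Their amplitudes $t_1,t_2$ have magnitude $\asymp F(d_e)$.

For $\xi_x=\xi_y=0$, the contact singlet reaches each doubly occupied contact state with second-order amplitude $\sqrt2\,t_1t_2/\Delta_e$, at energy 1. It reaches the doubly occupied mediator state with twice that amplitude, at energy $1+2\Delta_e$. The triplet reaches none of these states. Projecting $\mathbf S_x\cdot\mathbf S_y$ onto the cluster doublets gives

$$J_e^0=\zeta_x\zeta_y\,\frac{4t_1^2t_2^2}{\Delta_e^2}\Big(1+\frac{2}{1+2\Delta_e}\Big)+o(\tau_e). \tag{5}$$

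The same estimate holds after differentiation in $\Delta_e$.

The leading term is smooth in $\xi_x,\xi_y$ on the compact interval $[\Delta_0,\Delta_1]$. For small $\xi_*$, it and its derivative therefore change by less than a factor of two. Equations (4) and (5), with Lemma 1, prove (ii) and (iii). ∎

*Trimming one level*

Suppose a mediator level is to be raised by at most $\Delta_1$, with tolerance $\omega\ge\varepsilon^{3/2}$. Let $z$ be the amount still to be supplied by its own acceptors. While $z>\omega$, choose $r$ from

$$n_*V_+G(r-\rho)=z. \tag{6}$$

Aim at a point a distance $r$ from the mediator, within a fixed distance $b$ of the perpendicular bisector of the edge. Dose, image and update $z$. We choose $\Delta_1$ small enough that (6) always has a solution with $r>r_0+2b+2\rho$.

**Lemma 4.** This procedure never overshoots, ends after $O(L)$ successes, and uses only $r\le2\lambda L$.

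Suppose it is run on all edges, raising each mediator by at most $\Gamma$ through its own acceptors. Then each cluster potential changes by at most $\varepsilon^c\Gamma$. Each mediator also receives at most $\varepsilon^c\Gamma$ from the other edges.

*Proof.* By (6), a success contributes at most $z$. It contributes at least $V_-G(r+\rho)\ge\chi z$, where

$$\chi=\frac{V_-}{n_*V_+}\inf_{r\ge r_0+\rho}\frac{G(r+\rho)}{G(r-\rho)}>0 .$$

Thus $\lceil\chi^{-1}\ln(\Delta_1/\omega)\rceil$ successes suffice. Equation (6) and $z>\omega$ give $r\le2\lambda L$.

A donor on the arms of the same edge is at least $\sqrt{d_e^2+r^2}-\ell-O(1)$ from the acceptor. Moreover,

$$\sqrt{d_e^2+r^2}-r\ge\frac{d_e^2}{2r+d_e}\ge\frac{a^2L}{68\lambda}.$$

By (A2), the potential at that donor divided by the potential at the mediator is $\lesssim\varepsilon^{100c/68-\sigma/2}\le\varepsilon^{1.4c}$.

Every other donor is at least $R-\ell-O(1)$ away, so the corresponding ratio is $\lesssim\varepsilon^2$. The ratio decreases exponentially with the number of lattice spacings. Summing over acceptors and edges proves the claim. ∎

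Because $z$ decreases geometrically, each run puts a bounded number of acceptors in any radial band of width $8\rho$. We use a bounded number of runs. The constant $b$ can therefore be fixed, independently of $\Delta_1$, so that a target clear of earlier atoms is always available.

*Proof of the theorem*

Set $\kappa=8C_1/\Delta_1^2$ and $\Delta_0=\Delta_1/(8C_1)$. By Lemma 3(ii), throughout (2),

$$u_e\ge\ln2\ \text{ if }\Delta_e\le2\Delta_0,\qquad u_e\le-\ln2\ \text{ if }\Delta_e\ge\Delta_1/2. \tag{7}$$

First dose the donor targets, repeating each until it succeeds. Then, in stage 0, trim every mediator towards $3\Delta_0/2$ with tolerance $\Delta_0/4$. By Lemma 4 the array now lies in (2), with $\Delta_e\le2\Delta_0$. Hence $\ln2\le u_e\le\eta_0$ for a constant $\eta_0$.

Put $\eta_\nu=\eta_0\varepsilon^{\nu c/2}$. We show by induction that stage $\nu\ge1$ leaves

$$\eta_\nu/4\le u_e\le\eta_\nu\quad\text{on every edge}. \tag{8}$$

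At the start of stage $\nu$ we have $\eta_\nu/2<u_e\le\eta_{\nu-1}$. Compute the increase $\Gamma_e$ in $\Delta_e$ that would give $u_e=\eta_\nu/2$ with all other variables fixed. By (7) and Lemma 3(iii), it exists, keeps $\Delta_e$ below $\Delta_1/2$, and is at most $C_2\eta_{\nu-1}$. This calculation involves only a bounded number of donors.

Supply $\Gamma_e$ on all edges in parallel, with tolerance $\eta_\nu/(4C_2)$. Without crosstalk, this would put $u_e$ in $[\eta_\nu/2,\,3\eta_\nu/4]$. By Lemmas 3(iii) and 4, all other changes alter $u_e$ by

$$\lesssim\big(\varepsilon^{c-5\sigma}+\varepsilon^{-4\sigma}\varepsilon^{c}+\varepsilon^c\big)\eta_{\nu-1}\lesssim\varepsilon^{3c/4}\eta_{\nu-1}=o(\eta_\nu).$$

This proves (8).

The array remains in (2). Mediator levels only increase, and they never exceed $\Delta_1/2+o(1)$. The largest increments of the successive stages sum to less than 1, so Lemma 4 keeps every cluster potential below $\varepsilon^c$.

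Stop at the first $\nu$ with $\eta_\nu\le\varepsilon/20$. There are at most $2/c+2$ such stages, and every tolerance exceeds $\varepsilon^{3/2}$. Together with the bounded cluster size, Lemma 4 gives (a).

At the end, $|J_e-\mathcal Jw_e|\le0.3\,\varepsilon\mathcal J$. There are at most $2N$ edges and $\|\mathbf s_A\cdot\mathbf s_B\|=3/4$. Lemma 3(i) then gives (c).

For (b), each donor target, and each mediator in each stage, needs at most $M=O(L)$ successes. In $n_c\ge2M/p$ cycles, Chernoff's bound makes the probability of falling short at most $e^{-pn_c/8}$. A union bound over the $O(N)$ targets and the bounded number of stages completes the proof. ∎

*Consequences for quantum simulation*

**Corollary.** For the finished array:

(i) At any temperature $k_BT\le\mathcal J$, including zero, the free energy of $H-E_*$ differs from that of $\mathcal JH_w$ by at most $2\varepsilon\mathcal J$ per spin, for every $N$.

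(ii) If $\varepsilon N\le1/10$, the lowest $2^N$ levels of $H-E_*$ agree with those of $\mathcal JH_w$ to within $\varepsilon N\mathcal J$.

*Proof.* By (1), $e^S(H-E_*)e^{-S}$ lies between the operators

$$K_\pm=(1\pm\tfrac12)H_0+\mathcal JH_w\pm\varepsilon N\mathcal J,$$

in which $H_0$ and $H_w$ commute.

For (i), let $Z_w$ be the partition function of the target. Keeping only $\ker H_0$ gives $Z(K_+)\ge e^{-\varepsilon N\mathcal J/k_BT}Z_w$.

In $K_-$, each excited block costs at least $g/2$, and an excited cluster deletes its spin from $H_w$. Deleting spins cannot increase $Z_w$, by Jensen's inequality, because the deleted couplings have zero mean. There are at most $3N$ blocks, each of bounded dimension, so

$$Z(K_-)\le e^{\varepsilon N\mathcal J/k_BT}Z_w\big(1+Ce^{-g/2k_BT}\big)^{3N}.$$

Since $g/\mathcal J\ge1/\varepsilon$, this proves (i).

For (ii), $\|H_w\|\le3N/2$ and $g/2>3N\mathcal J$. The lowest $2^N$ levels of both $K_\pm$ therefore lie in $\ker H_0$, and the min-max principle applies. ∎

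Zhou and Aharonov [14, Theorem 1] show that any local Hamiltonian of polynomial norm is reproduced, to any inverse-polynomial accuracy, in the low-energy spectrum of a square-lattice Heisenberg model. That model has polynomial size and polynomially bounded real couplings. Rescaling its couplings and applying (ii) shows that faulty dopant placement can reproduce any such spectrum with polynomial resources.

The number of dopants is close to the minimum possible, even for error-free fabrication. Consider one bond with fixed $\mu$ and $\mathcal J$. A single array can meet (ii) only for an interval of weights $w\in[0,1]$ of length at most $8\varepsilon$. With at most $M$ dopants of two species on $n_s$ sites, there are at most $(2n_s+1)^M$ arrays. Covering all weights requires

$$M\ge\frac{\ln(1/8\varepsilon)}{\ln(2n_s+1)}.$$

In any region of size polynomial in $L$, this is $\Omega(L/\ln L)$, compared with the $O(L)$ dopants used here.

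**Concluding Remarks**

Within the screened extended Fermi-Hubbard model, incomplete yield and bounded placement errors impose no floor on the accuracy of a donor spin simulator. Imaging and the addition of atoms are sufficient, and the energy scale falls only slightly faster than the tolerated error.

The theorem establishes this scaling and does not provide a usable device design. We have not optimised the constants: an arm contains more than $10^4$ donors, and $\varepsilon_0$ is far below any experimental accuracy. The proof treats the single-orbital model and the imaged positions as exact. It excludes stray dopants, later diffusion, charge noise and nuclear spins, and it covers spin models rather than doped Hubbard models. It also requires acceptors to be incorporated and imaged a few at a time, which the roadmap identifies as still undeveloped [1]. Determining how much of the present exchange spread one or two trimming cycles could remove at realistic spacings will require atomistic calculations and experiment.
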